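# Two Ceilings and a Rebate: A Short Proof That Endogenous Cognition Disciplines Exploitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balzer and Young (2026) show that when consumers can pay to recognize their own dynamic inconsistency, a monopolist still exploits those who stay naive, but no more deeply than when cognition is fixed. Their proof finds the best menu at every depth of exploitation and shows that the resulting value function is concave. This note proves the theorem, under the same assumptions, from two bounds on profit and one price cut. The argument uses neither a value function nor convexity, so it also covers firms that cannot offer lotteries. I then give short proofs of their reduced form and of their two exact conditions for policy to backfire.

## 1 Introduction

A firm that profits from a mistake gives its customers a reason to stop making it. Balzer and Young (2026), henceforth BY, model this feedback. Each consumer can become sophisticated at a cost, so the *depth* of exploitation, the loss from staying naive, determines its *reach*, the share of consumers who stay naive. Their central result (BY, Proposition 2) compares the equilibrium depth $x^*$ with the depth $\bar x$ chosen when cognition is fixed: if $\bar x>0$, then

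$$0<x^*\le \bar x .$$

This note gives a direct proof. To see the idea, consider a lender that already uses the contract earning the most from each naive borrower. Harsher terms cannot earn more per borrower, and they leave fewer borrowers naive. So the lender does not go deeper. If it stopped exploiting, it would earn at most the efficient surplus from each borrower. It does better by keeping the old contract and giving a small rebate: some borrowers stay naive, and each still yields more than the efficient surplus. So the lender does not stop. Neither comparison requires knowing which contract is optimal.

Section 3 sets out the model and Section 4 states the theorem as Proposition 1. Its whole proof is the first two arguments of Appendix B, together with the reading of the choice constraints in Appendix A. The remaining results are supplements, and the theorem does not depend on them. Proposition 2 recovers BY's optimal contracts and the existence of an optimum. Section 5 proves their two necessary and sufficient conditions for policy to help consumers.

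## 2 Related Literature

The note draws on two bodies of work. The first concerns contracts for dynamically inconsistent consumers with fixed awareness (DellaVigna and Malmendier, 2004; Heidhues and Kőszegi, 2010). Eliaz and Spiegler (2006) developed the framework used here; see also Spiegler (2011, Chapter 2). The benchmark menu $M_0$ below, with its unchosen bait, is theirs, and so is the profit ceiling that it attains. Comparing an optimum with a deviation, without first-order conditions, is a standard device in monopoly pricing (Tirole, 1988, Chapter 1).

The second concerns endogenous cognition. The model and Propositions 1–4 below are due to BY, whose proof of the theorem is the only one I know. After a revelation principle, they solve the problem with observable types and then the problem at each fixed depth. They next mix lotteries to show that excess profit is concave in depth, and locate the optimum using its unique peak. Here the first problem shrinks to one chain of inequalities, and the remaining steps are replaced by the rebate. The difference is more than one of presentation: Example 1 gives a market without lotteries where concavity fails and the present proof still applies.

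Section 5 does use BY's concavity observation, which I reprove. It also uses their idea of a cost distribution that makes the firm indifferent among depths, a relative of the unit-elastic demand in Condorelli and Szentes (2020). I write down one admissible family of such distributions, which replaces both of BY's perturbation arguments. The sufficiency half of Proposition 4 is, as in BY, a monotone comparative statics argument (Milgrom and Shannon, 1994).

## 3 The Model

**Outcomes and Preferences:** Consumption lies in $Z=[0,1]$. The functions $u,v,c:Z\to\mathbb R$ are continuous and vanish at $0$. For a lottery $\alpha\in\Delta(Z)$, write $f(\alpha)=\int f\,d\alpha$. An outcome $y=(\alpha,p)$ yields long-run utility, short-run utility and profit

$$U(y)=u(\alpha)-p,\qquad V(y)=v(\alpha)-p,\qquad \pi(y)=p-c(\alpha).$$

The functions $u-c$ and $v-c$ have unique maximizers $z_u^*$ and $z_v^*$. Let $\hat z$ be any maximizer of $u-v$, and put

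$$W^*=(u-c)(z_u^*),\qquad W_v=(v-c)(z_v^*),\qquad D=(u-v)(\hat z).$$

Prices cancel in the following expressions, so every outcome satisfies

$$\pi+U\le W^*,\qquad \pi+V\le W_v,\qquad U-V\le D. \tag{1}$$

**Menus and Cognitive States:** A contract is a set of outcomes. A monopolist offers a menu of contracts, which includes the outside option $\{(0,0)\}$. Consumers choose a contract using $U$ and then choose from it using $V$. Sophisticated consumers foresee this, while naive consumers expect to use $U$ at both stages. As in BY, the firm may resolve consumers' ties.

Three outcomes matter: the outcome $s$ that a sophisticated consumer receives, the bait $b$ that a naive consumer expects, and the outcome $n$ that she receives. A menu can induce $(s,b,n)$ if and only if

$$U(b)\ge U(s)\ge\max\{0,U(n)\},\qquad V(n)\ge V(b). \tag{2}$$

Appendix A checks this. I identify menus with such triples.

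**Cognitive Investment and Exploitation:** The depth of a menu is $x=U(s)-U(n)\ge0$. A consumer becomes sophisticated if her cognitive cost $\kappa$ is at most $x$. The distribution function $F$ of $\kappa$ is *admissible*: it is continuous, has $F(0)=0$, and is strictly increasing on its support $[0,\bar\kappa]$, where

$$\bar\kappa\ge x_{\max}:=D-\min_Z(u-v).$$

The reach of the menu is $Q(x)=1-F(x)$, and its profit is

$$\Pi=F(x)\,\pi(s)+Q(x)\,\pi(n).$$

An *equilibrium depth* is the depth of a menu that maximizes $\Pi$.

## 4 Equilibrium Analysis

I first bound the profit from each type, which settles the benchmark with fixed cognition. The same bounds then settle the endogenous case.

### 4.1 Exogenous Cognitive States

Define

$$\bar x=D-(u-v)(z_v^*)\in[0,x_{\max}],\qquad G=W_v+D-W^*.$$

For a rebate $r\in[0,\bar x]$, let $M_r$ be the triple

$$s=\bigl(z_u^*,\,u(z_u^*)\bigr),\qquad b=\bigl(\hat z,\,u(\hat z)\bigr),\qquad n=\bigl(z_v^*,\,v(z_v^*)+D-r\bigr).$$

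**Lemma 1.**

(a) *Every menu of depth $x$ satisfies $\pi(s)\le W^*$ and $\pi(n)\le W^*+\min\{x,G\}$.*

(b) *$M_r$ is a menu of depth $\bar x-r$, with $\pi(s)=W^*$ and $\pi(n)=W^*+G-r$.*

(c) *If $\bar x>0$, then $G>0$.*

Part (a) places two ceilings on what a naive consumer yields beyond the efficient surplus. The firm gains no more than she loses, which is $x$. It also gains no more than $G$, however much she loses.

The menu $M_0$ earns the largest possible profit from both types at once. It is therefore optimal for any fixed share of sophisticated consumers. Equality in the bounds of part (a) forces its realized outcomes, because $z_u^*$ and $z_v^*$ are unique. Thus $\bar x$ is the depth of exploitation under exogenous cognition.

### 4.2 Endogenous Cognition

The following is BY's Proposition 2.

**Proposition 1 (Main theorem).** *If $\bar x>0$, then every equilibrium depth $x^*$ satisfies $0<x^*\le\bar x$.*

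An optimal menu earns at least as much as $M_r$, so Lemma 1 gives

$$Q(x^*)\min\{x^*,G\}\ \ge\ Q(\bar x-r)\,(G-r)\qquad\text{for all } r\in[0,\bar x]. \tag{3}$$

A small positive $r$ yields the lower bound on $x^*$, and $r=0$ yields the upper bound. The rebate is needed because $\bar x$ may equal $\bar\kappa$, as it does in BY's examples. In that case $M_0$ leaves nobody naive.

The ceilings hold for all menus, and $M_r$ is deterministic. The proof therefore applies unchanged to a firm restricted to any class of menus containing the $M_r$, such as the menus without lotteries.

**Example 1.** Let $u(z)=2z^2$, $v(z)=2z^2-z$ and $c(z)=3z/2$, and forbid lotteries. Then $W^*=G=1/2$ and $\bar x=1$. By inequality (7) below, depth $1/4$ requires naive consumption $z\le3/4$, where $u-c\le0$. The largest value of $\pi(n)-W^*$ at depths $0$, $1/4$ and $1$ is therefore $0$, $-1/4$ and $1/2$. Excess profit is neither concave nor positive on $(0,\bar x)$, yet the conclusion of Proposition 1 holds.

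Return now to the model with lotteries. For $x\in[0,x_{\max}]$, define

$$R(x)=x-W^*+\max\bigl\{(u-c)(\alpha):\ \alpha\in\Delta(Z),\ (u-v)(\alpha)\le D-x\bigr\}. \tag{4}$$

In BY's notation, $R(x)=x-L(x)$. The next result is their Lemma 2 and reduced form.

**Proposition 2.** *The attainable depths are $[0,x_{\max}]$, and the largest profit at depth $x$ is $W^*+Q(x)R(x)$. Any menu attaining it has $U(s)=0$. Its sophisticated consumers, if any, receive $(z_u^*,u(z_u^*))$. Its naive consumers, if any, receive $(\alpha,u(\alpha)+x)$ with $\alpha$ a maximizer in (4). An optimal menu exists, and the equilibrium depths are the maximizers of $QR$.*

## 5 Policy Analysis

Assume $\bar x>0$ and, following BY, select the smallest equilibrium depth. A consumer with cost $\kappa$ obtains $U(s)-\min\{\kappa,x\}$, so consumer welfare is

$$CS=U(s)-\int_0^xQ(t)\,dt. \tag{5}$$

The two results below are BY's Propositions 4 and 8. I do not revisit their other policy results.

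### 5.1 Competition

Define the competitive outcome as the one in which each type's contract maximizes its perceived utility subject to nonnegative profit. BY obtain this condition from Bertrand competition; here it is the starting point.

**Proposition 3.** *The competitive depth is $x^C=\bar x-G<\bar x$. Consumer welfare is at least as high under competition as under monopoly for every admissible $F$ if and only if*

$$\int_x^{x^C}\frac{R(x)}{R(t)}\,dt\le W^*\qquad\text{for all }x\in[0,x^C]. \tag{6}$$

Competition hands consumers the surplus $W^*$. The integral is the most they can lose when depth rises from a monopoly optimum $x$ to $x^C$.

### 5.2 Ex-Post Sophistication-Promoting Policies

Suppose that a consumer who does not invest still becomes sophisticated with probability $\tau\in[0,1]$. Let $\mathcal E(x)=xR'(x)/R(x)$ at the interior points where $R$ is positive and differentiable.

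**Proposition 4.** *Consumer welfare is nondecreasing in $\tau$ for every admissible $F$ if and only if $\mathcal E$ is nonincreasing.*

The policy lowers the return to investment to $(1-\tau)x$. The condition on $\mathcal E$ keeps the firm from more than offsetting this by raising $x$.

## 6 Conclusion

The bounds $0<x^*\le\bar x$ rest on three facts. Excess profit from a naive consumer is at most her loss. It is also at most its benchmark level. And a small rebate on the benchmark contract keeps it positive while leaving some consumers naive. The shape of excess profit at other depths matters for policy, but the theorem does not need it.

## Appendix A: Menus and the Revelation Principle

This is BY's revelation argument in the notation of (2).

Take any menu. A naive consumer expects the $U$-best outcome anywhere on it, so $U(b)\ge U(s)$. A sophisticated consumer could take the outside option or the naive consumer's contract, so $U(s)\ge\max\{0,U(n)\}$. The naive consumer picks $n$ when $b$ is available, so $V(n)\ge V(b)$.

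Conversely, if (2) holds, then the contracts $\{s\}$ and $\{b,n\}$, with the outside option, induce $(s,b,n)$. They form a directed menu in BY's sense.

## Appendix B: Proofs for Section 4

**Proof of Lemma 1.** (a) By (1) and (2),

$$U(s)\ge0,\qquad U(n)=U(s)-x\ge-x,\qquad V(n)\ge V(b)\ge U(b)-D\ge-D.$$

Substituting these into (1) gives, respectively, $\pi(s)\le W^*$, $\pi(n)\le W^*+x$ and $\pi(n)\le W_v+D=W^*+G$.

(b) We have $U(s)=U(b)=0$, $U(n)=r-\bar x\le0$ and $V(n)=r-D\ge-D=V(b)$. So (2) holds and the depth is $\bar x-r$. The profits are $\pi(s)=W^*$ and $\pi(n)=W_v+D-r=W^*+G-r$.

(c) Write

$$G=\bigl[W_v-(v-c)(z_u^*)\bigr]+\bigl[D-(u-v)(z_u^*)\bigr].$$

Both brackets are nonnegative. If $z_u^*\ne z_v^*$, the first is positive. Otherwise the second equals $\bar x>0$. ∎

**Proof of Proposition 1.** By Lemma 1(a), an optimal menu earns at most $W^*+Q(x^*)\min\{x^*,G\}$. By Lemma 1(b), $M_r$ earns $W^*+Q(\bar x-r)(G-r)$. This proves (3).

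By Lemma 1(c) we can take $0<r<\min\{\bar x,G\}$. Since $\bar x-r<\bar\kappa$, the right side of (3) is positive. Hence $x^*>0$ and $Q(x^*)>0$, so $x^*<\bar\kappa$.

Now take $r=0$. Then $Q(x^*)G\ge Q(\bar x)G$. Since $G>0$ and $Q$ is strictly decreasing on $[0,\bar\kappa]$, it follows that $x^*\le\bar x$. ∎

This completes the proof of the main theorem.

**Proof of Proposition 2.** Take a menu of depth $x$ with $n=(\alpha,p)$. By (1) and (2), $V(n)\ge V(b)\ge U(b)-D\ge U(s)-D$. Therefore

$$(u-v)(\alpha)=U(n)-V(n)\le D-x. \tag{7}$$

So $x\le x_{\max}$ and $\alpha$ is feasible in (4). Moreover $\pi(s)\le W^*-U(s)$ and $\pi(n)=(u-c)(\alpha)+x-U(s)$. Hence

$$\Pi\le W^*+Q(x)R(x)-U(s).$$

Profit can equal $W^*+Q(x)R(x)$ only if $U(s)=0$ and each type of positive mass receives the stated outcome.

Conversely, fix $x\in[0,x_{\max}]$. The space $\Delta(Z)$ is weakly compact, so (4) has a maximizer $\alpha$. Take $s$ and $b$ from $M_0$, and let $n=(\alpha,u(\alpha)+x)$. Then $U(n)=-x$ and $V(n)=-(u-v)(\alpha)-x\ge-D=V(b)$. This menu satisfies (2) and attains the bound.

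Finally, the continuous function $Q(x)\,[x+(u-c)(\alpha)-W^*]$ attains its maximum on the compact set

$$K=\{(x,\alpha):\ 0\le x\le D-(u-v)(\alpha)\}.$$

Since $Q\ge0$, that maximum is $\max QR$. So an optimal menu exists. ∎

## Appendix C: Proofs for Section 5

The set $K$ is compact and convex, and $x+(u-c)(\alpha)$ is continuous and affine on it. Thus $R$ is concave and upper semicontinuous on $[0,x_{\max}]$, and hence continuous. On $K$,

$$x+(u-c)(\alpha)\le D+(v-c)(\alpha)\le W^*+G,$$

with equality at $(\bar x,z_v^*)$. So $R\le G=R(\bar x)$, while $R(0)=0$. It follows that $R$ is positive and nondecreasing on $(0,\bar x]$, and nonincreasing afterwards.

**Lemma 2.** *For each $x\in(0,\bar x)$ there are admissible distributions $F_k=1-Q_k$, $k=1,2,\dots$, under which every equilibrium depth is at most $x$, and such that $Q_k(t)\uparrow R(x)/R(t)$ for $t\in[x,\bar x)$.*

**Proof.** For $t\in[0,\bar\kappa]$, let $\tilde t$ be the point of $[x,\bar x]$ nearest to $t$, and set

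$$Q_k(t)=\Bigl(1-(t/\bar\kappa)^k\Bigr)\frac{R(x)}{R(\tilde t)}.$$

This function is continuous and strictly decreases from $1$ to $0$. It has the stated limit. On $[x,\bar x]$, the product $Q_k(t)R(t)=(1-(t/\bar\kappa)^k)R(x)$ is strictly decreasing. By Proposition 1, no equilibrium depth exceeds $\bar x$, so none exceeds $x$. ∎

### C.1 Competition

**Proof of Proposition 3.** With nonnegative profits, (1) gives

$$U(s)\le W^*,\qquad U(b)\le V(b)+D\le V(n)+D\le W_v+D.$$

Equality requires $s=(z_u^*,c(z_u^*))$ and $n=(z_v^*,c(z_v^*))$. These outcomes, with $b=(\hat z,v(\hat z)-W_v)$, attain both bounds and satisfy (2). Hence $x^C=W^*-(u-c)(z_v^*)=\bar x-G$. By (5) and Proposition 2, the welfare gain from competition is

$$W^*-\int_{x^*}^{x^C}Q(t)\,dt. \tag{8}$$

Suppose (6) holds. If $x^*\ge x^C$, then (8) is nonnegative because $W^*\ge0$. Otherwise, for $t\in[x^*,x^C]$, optimality gives $Q(t)R(t)\le Q(x^*)R(x^*)\le R(x^*)$. So (8) is nonnegative by (6).

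Suppose (6) fails at $x$. The integral vanishes at $x=0$ and at $x=x^C$, so $0<x<x^C$. Under the distributions of Lemma 2, $x^*\le x$, and monotone convergence gives

$$\int_{x^*}^{x^C}Q_k(t)\,dt\ \ge\ \int_x^{x^C}Q_k(t)\,dt\ \longrightarrow\ \int_x^{x^C}\frac{R(x)}{R(t)}\,dt>W^*.$$

So (8) is negative for large $k$. ∎

### C.2 Ex-Post Sophistication-Promoting Policies

**Proof of Proposition 4.** For $\tau<1$, the naive share at depth $x$ is $(1-\tau)Q((1-\tau)x)$. The proof of Proposition 2 applies with this share in place of $Q(x)$. Thus $U(s)=0$ and the firm maximizes $Q((1-\tau)x)R(x)$. This is the original problem for the admissible distribution $t\mapsto F((1-\tau)t)$, so its solutions lie in $(0,\bar x]$ by Proposition 1. Writing $x^*(\tau)$ for the smallest one,

$$CS(\tau)=-\int_0^{(1-\tau)x^*(\tau)}Q(t)\,dt.$$

At $\tau=1$, welfare takes its largest value, $0$, so only $\tau<1$ needs attention.

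*The condition.* We claim that $\mathcal E$ is nonincreasing if and only if

$$\frac{R(ay)}{R(y)}\le\frac{R(ax)}{R(x)}\qquad\text{whenever } 0<x<y,\ a>1,\ ay\le\bar x. \tag{9}$$

From $\bar x$ onward, $-\mathcal E$ is a product of the nonnegative, nondecreasing factors $x$, $-R'$ and $1/R$. Below $\bar x$, $\mathcal E\ge0$. So only its behavior on $(0,\bar x)$ matters. There $\mathcal E(e^t)$ is the derivative of the locally Lipschitz function $\phi(t)=\log R(e^t)$, and it is nonincreasing exactly when $\phi$ is concave. Concavity of $\phi$ implies (9). Conversely, (9) with $y=ax$ gives midpoint concavity, and hence concavity by continuity.

*Sufficiency.* Assume (9). Let $\tau<\tau'<1$, and put $a=(1-\tau)/(1-\tau')$, $x=x^*(\tau)$ and $y=x^*(\tau')/a$. It suffices to show $y\le x$. If $y>x$, then multiplying

$$Q((1-\tau)y)R(y)\le Q((1-\tau)x)R(x)$$

by (9) gives

$$Q((1-\tau')ay)R(ay)\le Q((1-\tau')ax)R(ax).$$

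So $ax<ay=x^*(\tau')$ is also optimal at $\tau'$, contradicting minimality.

*Necessity.* Suppose (9) fails at $x,y,a$, and use the distributions of Lemma 2 for this $x$. Then $x^*(0)\le x$. At $\tau=1-1/a$, depth $at$ has objective value $Q_k(t)R(at)$. This is at most $R(ax)$ for $t\le x$, whereas

$$Q_k(y)R(ay)\ \longrightarrow\ \frac{R(x)R(ay)}{R(y)}>R(ax).$$

For large $k$, therefore, $(1-\tau)x^*(\tau)>x\ge x^*(0)$. Since $Q_k>0$ on $[0,\bar\kappa)$, we conclude that $CS(\tau)<CS(0)$. ∎
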